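\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\ep}{\varepsilon}
\newcommand{\NA}{\operatorname{NA}}
\newcommand{\ja}{\operatorname{ja}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\bg}{\mathbf g}

\begin{document}
\title{James' theorem for closed subspaces of the dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the spaceability problem for functionals that do not attain their norm. If the dual of a Banach space $E$ contains $\ell_1$, then it has a closed infinite-dimensional subspace $W$ in which no non-zero functional attains its norm. The result is quantitative: {\it given $\ep>0$, one can choose $W$ so that each point of $B_{E^{**}}$ at which a non-zero element of $W$ attains its norm has distance at least $1-\ep$ from $E$.} This covers every equivalent norm on an infinite-dimensional $C(K)$ space or on a non-reflexive Banach lattice. In general the answer is negative, even after the trivial obstruction of quasi-reflexivity is excluded. We construct a separable space $E$ with $\dim E^{**}/E=\infty$ such that the norm-attaining functionals are residual in every closed infinite-dimensional subspace of $E^*$.
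\end{abstract}

\maketitle

\section{Introduction}

By James' theorem \cite{james}, every non-reflexive Banach space $E$ admits a functional which does not attain its norm. This paper asks whether such functionals fill a whole closed infinite-dimensional subspace of $E^*$.

Let $\NA(E)$ be the set of norm-attaining functionals on $E$. A subset $M$ of a Banach space is \emph{spaceable} if $M\cup\{0\}$ contains a closed infinite-dimensional subspace. The spaceability of $E^*\setminus\NA(E)$ was investigated by Acosta, Aizpuru, Aron and Garc\'{\i}a-Pacheco \cite[Theorems 2.5 and 2.7]{aaag}. They established it for infinite-dimensional $L_1(\mu)$ with $\mu$ $\sigma$-finite, and for $C(K)$ when $K$ contains a non-trivial convergent sequence. For other infinite compact spaces $K$ they found an infinite-dimensional subspace, but not a closed one. These results concern the usual norms, and they are the best we know of; see the recent account in \cite[Section 3]{dfjr}. For linear subspaces of $\NA(E)$ itself we refer to \cite{ban-god,rmoutil}.

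There is a trivial obstruction. If $E=F^*$ and $F$ has finite codimension in $F^{**}$, then $F\subset\NA(E)$, and $F$ meets every infinite-dimensional subspace of $E^*$ non-trivially. Recall that $E$ is \emph{quasi-reflexive} if $\dim E^{**}/E<\infty$. What remains is the following problem.

\begin{problem}\label{problem}
Is $E^*\setminus\NA(E)$ spaceable whenever $E$ is not quasi-reflexive? Is this true at least for all infinite-dimensional $C(K)$ spaces, and does it stay true for the classical spaces after a renorming?
\end{problem}

We answer the last two questions positively and the first one negatively.

\begin{thm}\label{int-positive}
Let $E$ be a Banach space whose dual contains an isomorphic copy of $\ell_1$, and let $\ep>0$. Then $E^*$ has a subspace $W$ isomorphic to $\ell_1$ such that $d(x^{**},E)\ge1-\ep$ whenever $x^{**}\in B_{E^{**}}$ satisfies $x^{**}(f)=\|f\|$ for some non-zero $f\in W$. In particular, $E^*\setminus\NA(E)$ is spaceable.
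\end{thm}

\begin{thm}\label{int-negative}
There is a Banach space $E$ with separable dual and with $\dim E^{**}/E=\infty$ such that, for each closed infinite-dimensional subspace $W\subset E^*$, the set $\NA(E)\cap W$ contains a dense $G_\delta$ subset of $W$. In particular, $E^*\setminus\NA(E)$ is not spaceable.
\end{thm}

All spaces are real. We write $B_E$ for the closed unit ball, regard $E$ as a subspace of $E^{**}$, and denote the norm distance by $d$. The conclusion of Theorem~\ref{int-positive} is conveniently expressed by the following quantity.

\begin{definition}
For a non-zero subspace $W$ of $E^*$ put
\[
\ja(W)=\inf\{d(x^{**},E): x^{**}\in B_{E^{**}},\ x^{**}(f)=\|f\|\text{ for some }f\in W\setminus\{0\}\}.
\]
\end{definition}

We always have $\ja(W)\le1$, and $\ja(W)>0$ implies $W\cap\NA(E)=\{0\}$. The idea of measuring the failure of norm attainment by such distances is due to Cascales, Kalenda and Spurn\'y \cite{cks}. The supremum of $\ja(W)$ over one-dimensional subspaces is their quantity $\operatorname{Ja}_E(B_E)$. For non-reflexive $E$ their theorem shows that it is at least $\frac12$, and by Granero, Hern\'andez and Pfitzner \cite{ghp} it equals $1$. Theorem~\ref{int-positive} reaches this best possible value with closed infinite-dimensional subspaces.

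The proof in \cite{cks} follows Pryce \cite{pryce}. It produces a series $\sum\beta_n(g_n-g_0)$, where $g_0$ is a weak* cluster point of $(g_n)$, in which each term raises the supremum by at least $r\beta_n$. A point of the bidual that maximizes the sum must then be large on $g_n-g_0$ for all large $n$, and this keeps it away from $E$. We run infinitely many such series at once, which creates two difficulties. First, an arbitrary element of their closed span has a tail that is not negligible in comparison with the current term. Second, there are infinitely many cluster points, they appear with arbitrary signs, and none of them is known before the construction ends. We overcome both difficulties by stabilization arguments in $\ell_1$. The space of Theorem~\ref{int-negative} is obtained from a distortable dual space, where stabilization fails.

Section~\ref{S-blocks} contains two lemmas on block sequences. Theorem~\ref{int-positive} is proved in Section~\ref{S-james}, and Section~\ref{S-prox} translates our results into the language of best approximation. Section~\ref{S-examples} is devoted to examples, including the proof of Theorem~\ref{int-negative}.

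\section{Block sequences in $\ell_1$}\label{S-blocks}

We denote the norm of $\ell_1$ by $|\cdot|$. A \emph{block sequence} is a sequence $\bb=(b_n)$ of finitely supported vectors of $\ell_1$ with $|b_n|=1$ and $\max\supp b_n<\min\supp b_{n+1}$ for all $n$. The unit spheres of its tails are
\[
S_N(\bb)=\Big\{\sum_{n\ge N}a_nb_n:\ \sum_{n\ge N}|a_n|=1\Big\},\qquad N\in\N.
\]
We write $\bc\preceq\bb$ if all but finitely many terms of $\bc$ lie in the linear span of $\bb$. Since the supports of the vectors $c_n$ move to infinity,
\begin{equation}\label{eq-tails}
\bc\preceq\bb\quad\Longrightarrow\quad\text{each $S_N(\bb)$ contains some $S_{N'}(\bc)$.}
\end{equation}
The relation $\preceq$ is transitive. Moreover, every sequence $\bb^1\succeq\bb^2\succeq\cdots$ has a lower bound. Indeed, take as its $n$-th term a term of $\bb^n$ which lies in the span of each of $\bb^1,\dots,\bb^n$ and is supported after the terms already chosen.

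\begin{lemma}\label{L-monotone}
Let $\mathcal M$ be a countable family of bounded real functions on the set of block sequences such that $\mu(\bc)\le\mu(\bb)$ whenever $\mu\in\mathcal M$ and $\bc\preceq\bb$. Then for each $\bb$ there is $\bc\preceq\bb$ such that $\mu(\bd)=\mu(\bc)$ for all $\bd\preceq\bc$ and all $\mu\in\mathcal M$.
\end{lemma}

\begin{proof}
Let $(\mu_n)$ list each member of $\mathcal M$ infinitely often. Put $\bb^1=\bb$ and choose $\bb^{n+1}\preceq\bb^n$ with
\[
\mu_n(\bb^{n+1})<\inf\{\mu_n(\bd):\bd\preceq\bb^n\}+\tfrac1n.
\]
Let $\bc$ be a lower bound of $(\bb^n)$. If $\bd\preceq\bc$, then $\mu_n(\bd)\le\mu_n(\bc)<\mu_n(\bd)+\frac1n$ for all $n$, and the assertion follows.
\end{proof}

The next lemma is a form of James' non-distortion theorem for $\ell_1$ \cite{james-sq}. It is close to Maurey's construction of symmetric $\ell_1$-types \cite{maurey}. We include the short proof.

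\begin{lemma}\label{L-convex}
Let $\Phi$ be a countable family of convex Lipschitz functions on $\ell_1$. Then for each $\bb$ there is $\bc\preceq\bb$ such that, for each $\varphi\in\Phi$, the oscillation of $\varphi$ on $S_N(\bc)$ tends to $0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq-tails}, Lemma~\ref{L-monotone} applies to the functions
\[
\mu_\varphi(\bd)=\lim_N\sup\varphi(S_N(\bd)),\qquad\varphi\in\Phi.
\]
Let $\bc\preceq\bb$ be the resulting sequence. Fix $\varphi\in\Phi$ and put $M=\mu_\varphi(\bc)$.

Suppose that $\lim_N\inf\varphi(S_N(\bc))<M-\eta$ for some $\eta>0$. By continuity there is a block sequence $(h_n)\preceq\bc$ with $\varphi(h_n)<M-\eta$ for all $n$. We also have $\limsup_n\varphi(-h_n)\le M$. Put $d_n=\frac12(h_{2n-1}-h_{2n})$. Then $\bd=(d_n)$ is a block sequence with $\bd\preceq\bc$, and convexity gives $\limsup_n\varphi(\pm d_n)\le M-\frac\eta2$ for both signs. As $S_N(\bd)$ lies in the closed convex hull of $\{\pm d_n:n\ge N\}$, we get $\mu_\varphi(\bd)\le M-\frac\eta2$. This contradicts the choice of $\bc$.
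\end{proof}

\section{A quantitative James theorem for subspaces}\label{S-james}

In this section we prove Theorem~\ref{int-positive} in a slightly more precise form.

\begin{thm}\label{T-main}
Let $E$ be a Banach space, let $(e_n)$ be a sequence in $B_{E^*}$ equivalent to the canonical basis of $\ell_1$, and let $\ep\in(0,1)$. Then there is a sequence $(f_i)$ in $E^*$, equivalent to the canonical basis of $\ell_1$, whose closed linear span $W$ satisfies $\ja(W)\ge1-\ep$. If $(e_n)$ is weak* null, then so is $(f_i)$.
\end{thm}

\begin{proof}
We identify the closed linear span $Z$ of $(e_n)$ with $\ell_1$. There is $a>0$ such that $a|z|\le\|z\|\le|z|$ for $z\in Z$. For a block sequence $\bb$, $z\in Z$ and $\lambda\ge0$ put
\[
P_\bb(z,\lambda)=\sup_{x\in B_E}\Big(z(x)+\lambda\limsup_n|b_n(x)|\Big).
\]
The function $P_\bb$ is convex and positively homogeneous. It satisfies $P_\bb(z,\lambda)\ge\|z\|=P_\bb(z,0)$ and
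\begin{equation}\label{eq-lip}
|P_\bb(z,\lambda)-P_\bb(z',\lambda')|\le|z-z'|+|\lambda-\lambda'|.
\end{equation}
By \eqref{eq-tails}, $\bc\preceq\bb$ implies $P_\bc\le P_\bb$.

Our first claim provides a block sequence whose tails influence $P_\bb$ essentially only through their $\ell_1$-norm.

\begin{claim}\label{cl-stab}
There is a block sequence $\bg=(g_n)$ such that the function $P=P_\bg$ has the following properties.
\begin{itemize}
\item[(i)] $P_\bd=P$ for every $\bd\preceq\bg$.
\item[(ii)] The limit $F(z,t,\lambda)=\lim_nP(z+tg_n,\lambda)$ exists for all $z\in Z$ and $t,\lambda\ge0$, and the functions
\[
\omega_N(z,t,\lambda)=\sup_{h\in S_N(\bg)}|P(z+th,\lambda)-F(z,t,\lambda)|
\]
tend to $0$ uniformly on compact subsets of $Z\times[0,\infty)^2$.
\end{itemize}
\end{claim}

\begin{proof}
Apply Lemma~\ref{L-monotone} to the functions $\bb\mapsto P_\bb(z,\lambda)$, with $(z,\lambda)$ in a countable dense subset of $Z\times[0,\infty)$. In view of \eqref{eq-lip} we obtain $\bb$ such that $P_\bd=P_\bb$ for all $\bd\preceq\bb$.

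Next apply Lemma~\ref{L-convex} to the functions $h\mapsto P_\bb(z+th,\lambda)$, with $(z,t,\lambda)$ in a countable dense subset of $Z\times[0,\infty)^2$. Let $\bg\preceq\bb$ be the resulting sequence. Then $P_\bg=P_\bb$ and (i) holds.

The oscillation of $h\mapsto P(z+th,\lambda)$ on $S_N(\bg)$ is a Lipschitz function of $(z,t,\lambda)$, with a constant independent of $N$. It tends to $0$ on a dense set, hence uniformly on compact sets. Since $g_n\in S_N(\bg)$ for $n\ge N$, we get (ii).
\end{proof}

The function $F$ is convex and positively homogeneous, and $F(z,0,\lambda)=P(z,\lambda)$. Put
\[
\kappa=F(0,1,1)=\lim_nP(g_n,1).
\]
Then $\kappa\ge a>0$.

The second claim computes norms involving cluster points before these points are chosen. It extends the role of \cite[Lemmas 2 and 6]{pryce} to infinitely many cluster points with arbitrary signs. The use of differences in its proof is in the spirit of Hagler and Johnson \cite{hag-joh} and of Pfitzner \cite{pfitzner}.

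\begin{claim}\label{cl-cluster}
There are pairwise disjoint infinite sets $N_1,N_2,\ldots\subset\N$ with the following property. If, for each $i$, $l_i$ is any weak* cluster point of $(g_n)_{n\in N_i}$ in $E^*$, then
\begin{equation}\label{eq-cluster}
\Big\|z+\sum_i\lambda_il_i\Big\|=P\Big(z,\sum_i|\lambda_i|\Big)\qquad\text{for all }z\in Z\text{ and }(\lambda_i)\in\ell_1.
\end{equation}
\end{claim}

\begin{proof}
The inequality $\le$ holds for any choice of the sets, because $|l_i(x)|\le\limsup_n|g_n(x)|$ for $x\in E$. For the other inequality we use the following refinement step.

\smallskip
\emph{Let $M_1,\dots,M_k\subset\N$ be disjoint infinite sets, let $z\in Z$ and $\eta>0$, and let $\lambda_1,\dots,\lambda_k$ be real numbers with $\Lambda=\sum|\lambda_i|>0$. Then there are $x\in B_E$ and infinite sets $M_i'\subset M_i$ such that the limits $\alpha_i=\lim_{n\in M_i'}g_n(x)$ exist and}
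\begin{equation}\label{eq-step}
z(x)+\sum_{i=1}^k\lambda_i\alpha_i>P(z,\Lambda)-\eta.
\end{equation}

To prove this, choose pairwise distinct indices $p(i,n),q(i,n)\in M_i$ for $i\le k$ and $n\in\N$. Do it so that all indices with second argument $n$ precede all those with second argument $n+1$. The vectors
\[
d_n=\frac1{2\Lambda}\sum_{i=1}^k\lambda_i\big(g_{p(i,n)}-g_{q(i,n)}\big)
\]
form a block sequence $\bd\preceq\bg$. By Claim~\ref{cl-stab}(i) there is $x\in B_E$ with
\[
z(x)+\Lambda\limsup_n|d_n(x)|>P(z,\Lambda)-\tfrac\eta2.
\]
Pass to an infinite set of integers $n$ along which $|d_n(x)|$ tends to this upper limit and along which $g_{p(i,n)}(x)\to\alpha_i$ and $g_{q(i,n)}(x)\to\alpha_i'$ for all $i\le k$. Put $A=\sum\lambda_i\alpha_i$ and $A'=\sum\lambda_i\alpha_i'$. Interchanging $p$ and $q$ if necessary, we may suppose that $A\ge A'$. Then
\[
(z(x)+A)+(z(x)-A')>2P(z,\Lambda)-\eta.
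\]
On the other hand,
\[
z(x)-A'\le z(x)+\Lambda\limsup_n|g_n(x)|\le P(z,\Lambda).
\]
So \eqref{eq-step} holds, with $M_i'$ the set of the remaining indices $p(i,n)$.

Now start with a partition of $\N$ into infinite sets $N_i^0$, $i\in\N$. Enumerate all triples $(z,(\lambda_i),\eta)$, where $z$ belongs to a fixed countable dense subset of $Z$, $(\lambda_i)$ is a non-zero finitely supported rational sequence and $\eta$ is a positive rational. Applying the refinement step to the $m$-th triple, we obtain infinite sets $N_i^m\subset N_i^{m-1}$; all but finitely many of them are left unchanged.

Choose infinite sets $N_i\subset N_i^0$ such that $N_i\setminus N_i^m$ is finite for every $m$. Let $l_i$ be cluster points as in the statement. For each triple, the corresponding $x$ satisfies $l_i(x)=\alpha_i$ for $i\le k$. Hence \eqref{eq-step} gives $\|z+\sum\lambda_il_i\|>P(z,\Lambda)-\eta$. Both sides of \eqref{eq-cluster} are continuous on $Z\times\ell_1$, so the claim follows.
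\end{proof}

We now define the functionals $f_i$. Fix a map $\iota:\N\to\N$ which takes each value infinitely often, and numbers $\beta_n>0$ with $\sum_{\iota(n)=i}\beta_n=1$ for each $i$. Put
\[
\tau_n=\inf_i\ \sum\{\beta_j: j\ge n,\ \iota(j)=i\}.
\]
All these sums are positive, and for fixed $n$ all but finitely many of them equal $1$. So $\tau_n>0$. Choose $\ep_n>0$ such that
\begin{equation}\label{eq-eps}
\frac{\ep_n}{\beta_n}\to0\qquad\text{and}\qquad\sum_n\frac{2\ep_n}{\tau_{n+1}}\le\ep\kappa.
\end{equation}

By Claim~\ref{cl-stab}(ii) we can choose inductively $k_1<k_2<\cdots$ with $k_n\in N_{\iota(n)}$ such that the vectors $u_n=g_{k_n}$ satisfy
\begin{equation}\label{eq-tail}
|P(z+h,\lambda)-F(z,|h|,\lambda)|\le\ep_n
\end{equation}
whenever
\[
z\in\spn\{u_j:j<n\},\quad h\in\overline{\spn}\{g_k:k\ge k_n\},\quad|z|\le1,\quad|h|\le1,\quad0\le\lambda\le1.
\]
Let $l_i$ be a weak* cluster point of $(u_n)_{\iota(n)=i}$. It is also a cluster point of $(g_k)_{k\in N_i}$, so \eqref{eq-cluster} is valid. Set
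\[
f_i=\sum_{\iota(n)=i}\beta_n(u_n-l_i),\qquad i\in\N.
\]

Fix $(\theta_i)\in\ell_1$ with $\sum|\theta_i|=1$, and put $c_n=\theta_{\iota(n)}\beta_n$. Then $\sum|c_n|=1$ and
\[
f:=\sum_i\theta_if_i=\sum_nc_nu_n-\sum_i\theta_il_i.
\]
By \eqref{eq-cluster} we have $\|f\|=P(\sum c_nu_n,1)\ge a$, and clearly $\|f\|\le2$. Thus $(f_i)$ is equivalent to the basis of $\ell_1$, and every non-zero element of $W$ is a positive multiple of such an $f$.

If $(e_n)$ is weak* null, then $(u_n)$ is weak* null and all $l_i$ vanish. In that case $|f_i(x)|\le\sup\{|u_n(x)|:\iota(n)=i\}\to0$ for each $x\in E$, which is the last assertion of the theorem.

It remains to locate the points at which $f$ attains its norm. Put
\[
z_n=\sum_{j<n}c_ju_j,\qquad t_n=\sum_{j\ge n}|c_j|.
\]
Then $t_1=1$ and $t_n\ge\tau_n>0$. Consider the convex functions
\[
\psi_n(t)=F(z_n,\,t,\,1-t_n+t),\qquad0\le t\le t_n,
\]
and their mean slopes $s_n=(\psi_n(t_n)-\psi_n(0))/t_n$. By convexity,
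\begin{equation}\label{eq-slope}
\psi_n(t_n)-\psi_n(t)\ge s_n(t_n-t),\qquad0\le t\le t_n.
\end{equation}

\begin{claim}\label{cl-slope}
For every $n$ we have $s_n\ge(1-\ep)\kappa$.
\end{claim}

\begin{proof}
Since $\psi_1(t)=F(0,t,t)=\kappa t$, we have $s_1=\kappa$. Let $0\le t\le t_{n+1}$. Apply \eqref{eq-tail} with $z=z_n$, with $h=c_nu_n+tg_k$ for $k>k_n$, and with
\[
\lambda=1-t_{n+1}+t=1-t_n+(|c_n|+t).
\]
Letting $k\to\infty$ we get $|\psi_{n+1}(t)-\psi_n(|c_n|+t)|\le\ep_n$. We use this for $t=t_{n+1}$ and for $t=0$, and then apply \eqref{eq-slope}:
\[
s_{n+1}t_{n+1}\ge\psi_n(t_n)-\psi_n(|c_n|)-2\ep_n\ge s_nt_{n+1}-2\ep_n.
\]
So $s_{n+1}\ge s_n-2\ep_n/\tau_{n+1}$, and \eqref{eq-eps} completes the proof.
\end{proof}

Let $x^{**}\in B_{E^{**}}$ satisfy $x^{**}(f)=\|f\|$. Fix $i$ with $\theta_i\ne0$, and let $n$ be such that $\iota(n)=i$. Removing the $n$-th term from $f$ we obtain
\[
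f'=f-c_n(u_n-l_i)=z_n+\sum_{j>n}c_ju_j-\theta_i(1-\beta_n)l_i-\sum_{m\ne i}\theta_ml_m.
\]
The absolute values of the coefficients of the cluster points in $f'$ add up to $1-|c_n|=1-t_n+t_{n+1}$. Hence \eqref{eq-cluster} and \eqref{eq-tail} yield
\[
\|f\|\ge\psi_n(t_n)-\ep_n,\qquad\|f'\|\le\psi_n(t_{n+1})+\ep_n.
\]
Together with \eqref{eq-slope} this gives
\[
c_n\,x^{**}(u_n-l_i)=x^{**}(f)-x^{**}(f')\ge\|f\|-\|f'\|\ge s_n|c_n|-2\ep_n.
\]
Divide by $|c_n|=|\theta_i|\beta_n$. By \eqref{eq-eps} and Claim~\ref{cl-slope},
\begin{equation}\label{eq-large}
\liminf_{n\to\infty,\ \iota(n)=i}|x^{**}(u_n-l_i)|\ge(1-\ep)\kappa.
\end{equation}

Finally, let $x\in E$. By \eqref{eq-cluster} we have $\|u_n-l_i\|=P(u_n,1)\to\kappa$. As $l_i$ is a weak* cluster point, $(u_n-l_i)(x)\to0$ along some infinite subset of $\iota^{-1}(i)$. Passing to the limit along this subset in
\[
|x^{**}(u_n-l_i)|\le|(u_n-l_i)(x)|+\|x^{**}-x\|\,\|u_n-l_i\|,
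\]
we deduce from \eqref{eq-large} that $(1-\ep)\kappa\le\kappa\|x^{**}-x\|$. Thus $d(x^{**},E)\ge1-\ep$, and so $\ja(W)\ge1-\ep$.
\end{proof}

The hypothesis of Theorem~\ref{T-main} is an isomorphic one. We therefore obtain the positive part of the answer to Problem~\ref{problem}.

\begin{cor}\label{C-classical}
Let $E$ be a Banach space containing an isomorphic copy of $c_0$ or of $\ell_1$. Then $E^*\setminus\NA(E)$ is spaceable. This applies in particular if $E$ is isomorphic to $C(K)$ for an infinite compact Hausdorff space $K$, to an infinite-dimensional $L_1(\mu)$, or to any other non-reflexive Banach lattice.
\end{cor}

\begin{proof}
Both $c_0^*$ and $\ell_1^*$ contain $\ell_1$. Hahn--Banach extensions of a sequence equivalent to the basis of $\ell_1$ again form such a sequence. So $E^*$ contains $\ell_1$ and Theorem~\ref{T-main} applies. A non-reflexive Banach lattice contains $c_0$ or $\ell_1$ by \cite[Vol.~II, Theorem 1.c.5]{lt}.
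\end{proof}

\section{Relationship to antiproximinal subspaces}\label{S-prox}

A proper closed subspace $Y\subset E$ is \emph{antiproximinal} if no point of $E\setminus Y$ has a nearest point in $Y$. It is well known that
\begin{equation}\label{eq-anti}
Y\text{ is antiproximinal}\quad\Longleftrightarrow\quad Y^\perp\cap\NA(E)=\{0\}.
\end{equation}
Indeed, let $y$ be a nearest point to $x\notin Y$. The Hahn--Banach theorem gives $f\in Y^\perp$ with $\|f\|=1$ and $f(x-y)=d(x,Y)=\|x-y\|$. Conversely, if $f\in Y^\perp$ and $\|f\|=\|x\|=f(x)=1$, then $0$ is a nearest point to $x$ in $Y$.

Thus James' theorem provides an antiproximinal hyperplane in each non-reflexive space. Renormings with antiproximinal subspaces of finite codimension are discussed in \cite{rmoutil}. For infinite codimension our results give the following.

\begin{cor}\label{C-anti}\
\begin{itemize}
\item[(i)] If $E$ has a quotient isomorphic to $c_0$, then it has an antiproximinal subspace $Y$ with $E/Y$ isomorphic to $c_0$. This is so whenever $E$ is separable and $E^*$ contains $\ell_1$.
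\item[(ii)] There is a separable space which is not quasi-reflexive and has no antiproximinal subspace of infinite codimension.
\end{itemize}
\end{cor}

\begin{proof}
(i) The adjoint of a surjection onto $c_0$ maps the basis of $\ell_1$ to a weak* null sequence equivalent to it. Let $(f_i)$ and $W$ be given by Theorem~\ref{T-main}, and define $Q:E\to c_0$ by $Qx=(f_i(x))$. Then $Q^*$ is an isomorphism of $\ell_1$ onto $W$. Hence $Q$ is onto and $Y=\ker Q$ satisfies $Y^\perp=W$. It remains to use \eqref{eq-anti}. The last sentence follows from a theorem of Johnson and Rosenthal \cite{joh-ros}: a separable space whose dual contains $\ell_1$ has a quotient isomorphic to $c_0$.

(ii) Combine Theorem~\ref{int-negative} with \eqref{eq-anti}.
\end{proof}

\section{Examples}\label{S-examples}

We first note that, for a given norm, the hypothesis of Theorem~\ref{int-positive} is not necessary for spaceability.

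\begin{example}\label{exa-sum}
Let $E$ be the $\ell_2$-sum of countably many copies of the James space. Then $E^*$ does not contain $\ell_1$, but $E^*\setminus\NA(E)$ is spaceable.
\end{example}

\begin{proof}
The first assertion holds because $E^{**}$ is separable. Let $g$ be a norm-one functional on the James space which does not attain its norm. The functionals $f=(\theta_ig)_i$ with $(\theta_i)\in\ell_2$ form a closed subspace of $E^*$. If $x=(x_i)\in B_E$ and $f(x)\ne0$, then $f(x)<\sum|\theta_i|\,\|x_i\|\le\|f\|$.
\end{proof}

The rest of the section proves Theorem~\ref{int-negative}. We begin with a renorming criterion. It modifies a dense sequence of points of a ball, as Schachermayer does in \cite{schach}. Here the modification is iterated, and distortion allows us to find the required perturbations of a functional inside any prescribed subspace.

\begin{prop}\label{P-renorm}
Let $E$ be a separable Banach space, let $D_1,D_2,\ldots$ be non-empty symmetric subsets of $B_E$, and put $\nu_j(f)=\sup f(D_j)$ for $f\in E^*$. Suppose that:
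\begin{itemize}
\item[(a)] $\nu_1$ is an equivalent norm on $E^*$;
\item[(b)] $\nu_j(f)\to0$ for each $f\in E^*$;
\item[(c)] for each closed infinite-dimensional subspace $W\subset E^*$ and each $J\in\N$ there are $h\in W$ and $m>J$ such that
\[
\|h\|\le2,\qquad\nu_j(h)\le\tfrac1{10}\ \text{ for }j\le J,\qquad\nu_m(h)\ge\tfrac9{10}.
\]
\end{itemize}
Then $E$ has an equivalent norm for which $\NA(E)\cap W$ contains a dense $G_\delta$ subset of $W$ for every closed infinite-dimensional subspace $W\subset E^*$.
\end{prop}

\begin{proof}
For each $j$ choose non-empty finite symmetric sets $D_{j,1}\subset D_{j,2}\subset\cdots\subset D_j$ whose union is dense in $D_j$. Define
\[
C_j=\Big\{\sum_{k=0}^\infty2^{-k}y_k:\ j=j_0<j_1<j_2<\cdots,\ \ y_k\in D_{j_k,j_{k+1}}\Big\}
\]
and $V_j(f)=\sup f(C_j)$. The sets $C_j$ are symmetric subsets of $2B_E$, and
\[
C_j=\bigcup_{m>j}\big(D_{j,m}+\tfrac12C_m\big).
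\]
Hence
\begin{equation}\label{eq-rec}
V_j(f)=\sup_{m>j}\Big(\max f(D_{j,m})+\tfrac12V_m(f)\Big).
\end{equation}
We have $0\le V_m(f)\le2\sup_{i\ge m}\nu_i(f)$, which tends to $0$ by (b). So the $m$-th term on the right-hand side of \eqref{eq-rec} converges to $\nu_j(f)$ as $m\to\infty$. It follows that $V_j\ge\nu_j$, and that the supremum in \eqref{eq-rec} is attained whenever $f$ belongs to the open set
\[
U_j=\{f\in E^*:V_j(f)>\nu_j(f)\}.
\]

Since $\nu_1\le V_1\le2\|\cdot\|$, condition (a) shows that the closed convex hull of $C_1$ is the unit ball of an equivalent norm on $E$. Its dual norm is $V_1$.

Each $f\in\bigcap_jU_j$ attains this norm. Indeed, using \eqref{eq-rec} repeatedly we find $1=j_0<j_1<\cdots$ and $y_k\in D_{j_k,j_{k+1}}$ such that
\[
V_1(f)=\sum_{k<n}2^{-k}f(y_k)+2^{-n}V_{j_n}(f),\qquad n\in\N.
\]
Thus $V_1(f)=f(x)$ for the point $x=\sum_k2^{-k}y_k\in C_1$.

Let $W\subset E^*$ be a closed infinite-dimensional subspace. By the Baire theorem it suffices to show that each $U_j\cap W$ is dense in $W$. Fix $j$, $f\in W$ and $t>0$. Choose $J>j$ such that
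\[
\max f(D_{j,J})>\nu_j(f)-\tfrac t{10}\qquad\text{and}\qquad\nu_i(f)<\tfrac t{10}\ \text{ for all }i>J.
\]
Let $h$ and $m$ be given by (c), and put $g=f+th\in W$. Then $\|g-f\|\le2t$ and $\nu_j(g)\le\nu_j(f)+\frac t{10}$. On the other hand, \eqref{eq-rec} and $V_m\ge\nu_m$ give
\begin{align*}
V_j(g)&\ge\max g(D_{j,m})+\tfrac12\nu_m(g)\\
&\ge\Big(\nu_j(f)-\tfrac t{10}-\tfrac t{10}\Big)+\tfrac12\Big(\tfrac{9t}{10}-\tfrac t{10}\Big)=\nu_j(f)+\tfrac{2t}{10}.
\end{align*}
So $g\in U_j$, and the proof is complete.
\end{proof}

The space to which we apply the criterion is the predual of a variant of Schlumprecht's space \cite{schlumprecht}. The norm is built over a conditional ground norm, a technique developed in \cite{arg-tol}. The estimates for $\ell_1$-averages below are the standard ones from \cite{schlumprecht,gow-mau}, and we reproduce them.

\begin{example}\label{exa-main}
There is a Banach space $E$ with separable dual and with $\dim E^{**}/E=\infty$ which satisfies the assumptions of Proposition~\ref{P-renorm}.
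\end{example}

\begin{proof}
Let $(A_k)$ be a partition of $\N$ into infinite sets with $\min A_k\ge k$. For $z\in c_{00}$ and an interval $I\subset\N$, let $Iz$ denote the restriction of $z$ to $I$. Put
\[
\sigma_k(z)=\sum_{n\in A_k}z(n),\qquad\|z\|_G=\sup_{k,I}|\sigma_k(Iz)|.
\]
There is a norm $\|\cdot\|$ on $c_{00}$ satisfying
\begin{equation}\label{eq-implicit}
\|z\|=\max\Big\{\|z\|_G,\ \sup_{j\in\N}\nu_j(z)\Big\},\qquad\nu_j(z)=\frac1{j+100}\sup\sum_{r=1}^{2^j}\|I_rz\|,
\end{equation}
where the last supremum runs over intervals $I_1<\dots<I_{2^j}$, which may be empty. To obtain it, start with $\|\cdot\|_G$ and repeatedly substitute the current norm into the right-hand side of \eqref{eq-implicit}. This produces an increasing sequence of norms dominated by the $\ell_1$-norm, and we take its limit.

Let $Z$ be the completion of $(c_{00},\|\cdot\|)$, with its normalized basis $(e_n)$. The functionals $\sigma_k$ and the norms $\nu_j$ extend to $Z$, and
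\[
\frac{\|z\|}{j+100}\le\nu_j(z)\le\|z\|.
\]
Interval projections are contractive for $\|\cdot\|$ and for each $\nu_j$. For vectors $z_1,\dots,z_{2^j}$ with successive supports we have
\begin{equation}\label{eq-lower}
\|z_1+\dots+z_{2^j}\|\ge\frac1{j+100}\sum_{r=1}^{2^j}\|z_r\|.
\end{equation}
In particular, the basis is monotone and boundedly complete. Hence $Z=E^*$, where $E$ is the closed linear span of the coordinate functionals in $Z^*$ (see \cite[Vol.~I, Proposition 1.b.4]{lt}).

Each $y\in E$ satisfies $y(e_n)\to0$, whereas no non-trivial linear combination of the functionals $\sigma_k\in Z^*=E^{**}$ does. Therefore $\dim E^{**}/E=\infty$.

Let $D_j$ consist of all finitely supported $y\in E$ with $|y(z)|\le\nu_j(z)$ for all $z\in Z$. Then $D_j$ is a symmetric subset of $B_E$. Composing a $\nu_j$-norming functional with the basis projections, we see that $\nu_j(z)=\sup z(D_j)$. Condition (a) has been noted above. Condition (b) holds because $\nu_j\le\|\cdot\|$ and $\nu_j(z)\le\frac1{j+100}\sum_n|z(n)|$ for $z\in c_{00}$.

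Let us check (c). Fix a closed infinite-dimensional subspace $W\subset Z$ and $J\in\N$. We may assume that $J\ge3$. Put $N=2^J$.

\smallskip
\emph{Step 1: a block sequence close to $W$.} For $p\ge0$ let
\[
Z_p=\{z\in Z: z(n)=0\text{ for }n\le p,\ \sigma_k(z)=0\text{ for }k\le p\}.
\]
This closed subspace has finite codimension. So it meets $W$ non-trivially, and $c_{00}\cap Z_p$ is dense in it. Starting with $p_0=0$, choose inductively norm-one vectors $w_n'\in W\cap Z_{p_{n-1}}$ and $w_n\in c_{00}\cap Z_{p_{n-1}}$ with
\[
\|w_n-w_n'\|\le\frac{2^{-n}}{100},
\]
and put $p_n=\max\supp w_n$. The vectors $w_n$ have successive supports. Moreover, $\sigma_k(w_n)\ne0$ is possible only if $p_{n-1}<k\le p_n$. Thus each $\sigma_k$ is non-zero on at most one $w_n$.

\smallskip
\emph{Step 2: an $\ell_1$-average.} We show that there are $x_1,\dots,x_N\in\spn\{w_n:n\in\N\}$ with successive supports such that $x=x_1+\dots+x_N$ satisfies
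\[
\|x\|=1\qquad\text{and}\qquad\|x_r\|\le\tfrac2N\ \text{ for all }r.
\]
Otherwise, any $N$ such vectors would satisfy $\|\sum x_r\|\le\frac N2\max\|x_r\|$. By induction on $p$, any sum of $N^p$ consecutive vectors $w_n$ would then have norm at most $(N/2)^p$. By \eqref{eq-lower} such a sum has norm at least $N^p/(Jp+100)$. This is a contradiction for large $p$.

\smallskip
\emph{Step 3: estimates.} Let $j\le J$ and $I_1<\dots<I_{2^j}$. There are at most $N+2^j\le2N$ pairs $(s,r)$ with $I_sx_r\ne0$. Hence $\sum_s\|I_sx\|\le4$, and so $\nu_j(x)\le\frac4{100}$.

Next, fix $k$ and an interval $I$. We have $Ix_r\in\{0,x_r\}$ for all but at most two indices $r$, and $\sigma_k(x_r)\ne0$ for at most one $r$. Hence $\|x\|_G\le\frac6N<1$.

Since $\|x\|=1$ and $\nu_j(x)\to0$, it now follows from \eqref{eq-implicit} that $\nu_m(x)=1$ for some $m>J$. Write $x=\sum a_nw_n$ and put $h=\sum a_nw_n'\in W$. Interval projections give $|a_n|\le1$, so $\|h-x\|\le\frac1{100}$. Consequently $\|h\|\le2$, $\nu_j(h)\le\frac5{100}$ for $j\le J$, and $\nu_m(h)\ge\frac{99}{100}$. This proves (c).
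\end{proof}

Theorem~\ref{int-negative} follows from Example~\ref{exa-main} and Proposition~\ref{P-renorm}, since a renorming changes neither $\dim E^{**}/E$ nor the separability of $E^*$. Thus the first question of Problem~\ref{problem} has a negative answer.

We do not know whether the condition in Theorem~\ref{int-positive} characterizes the spaces for which spaceability holds under every equivalent norm. The following question is not settled here, even for the space of Example~\ref{exa-sum}.

\begin{question}
Let $E$ be a separable Banach space whose dual does not contain $\ell_1$. Is there an equivalent norm on $E$ for which $E^*\setminus\NA(E)$ is not spaceable?
\end{question}

\begin{thebibliography}{99}

\bibitem{aaag} M.~D. Acosta, A. Aizpuru, R.~M. Aron and F.~J. Garc\'{\i}a-Pacheco, \emph{Functionals that do not attain their norm}, Bull. Belg. Math. Soc. Simon Stevin \textbf{14} (2007), 407--418.

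\bibitem{arg-tol} S.~A. Argyros and A. Tolias, \emph{Methods in the theory of hereditarily indecomposable Banach spaces}, Mem. Amer. Math. Soc. \textbf{170} (2004), no.~806.

\bibitem{ban-god} P. Bandyopadhyay and G. Godefroy, \emph{Linear structures in the set of norm-attaining functionals on a Banach space}, J. Convex Anal. \textbf{13} (2006), 489--497.

\bibitem{cks} B. Cascales, O.~F.~K. Kalenda and J. Spurn\'y, \emph{A quantitative version of James's compactness theorem}, Proc. Edinb. Math. Soc. \textbf{55} (2012), 369--386.

\bibitem{dfjr} S. Dantas, J. Falc\'o, M. Jung and D.~L. Rodr\'{\i}guez-Vidanes, \emph{Linear structures in the set of non-norm-attaining operators on Banach spaces}, arXiv:2311.17426.

\bibitem{gow-mau} W.~T. Gowers and B. Maurey, \emph{The unconditional basic sequence problem}, J. Amer. Math. Soc. \textbf{6} (1993), 851--874.

\bibitem{ghp} A.~S. Granero, J.~M. Hern\'andez and H. Pfitzner, \emph{The distance $\operatorname{dist}(\mathcal B,X)$ when $\mathcal B$ is a boundary of $B(X^{**})$}, Proc. Amer. Math. Soc. \textbf{139} (2011), 1095--1098.

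\bibitem{hag-joh} J. Hagler and W.~B. Johnson, \emph{On Banach spaces whose dual balls are not weak* sequentially compact}, Israel J. Math. \textbf{28} (1977), 325--330.

\bibitem{james} R.~C. James, \emph{Weakly compact sets}, Trans. Amer. Math. Soc. \textbf{113} (1964), 129--140.

\bibitem{james-sq} R.~C. James, \emph{Uniformly non-square Banach spaces}, Ann. of Math. \textbf{80} (1964), 542--550.

\bibitem{joh-ros} W.~B. Johnson and H.~P. Rosenthal, \emph{On $w^*$-basic sequences and their applications to the study of Banach spaces}, Studia Math. \textbf{43} (1972), 77--92.

\bibitem{lt} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach spaces I, II}, Springer, 1977 and 1979.

\bibitem{maurey} B. Maurey, \emph{Types and $\ell_1$-subspaces}, Texas Functional Analysis Seminar 1982--1983, Longhorn Notes, Univ. of Texas, Austin, 1983, 123--137.

\bibitem{pfitzner} H. Pfitzner, \emph{Boundaries for Banach spaces determine weak compactness}, Invent. Math. \textbf{182} (2010), 585--604.

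\bibitem{pryce} J.~D. Pryce, \emph{Weak compactness in locally convex spaces}, Proc. Amer. Math. Soc. \textbf{17} (1966), 148--155.

\bibitem{rmoutil} M. Rmoutil, \emph{Norm-attaining functionals and proximinal subspaces}, arXiv:1503.06112.

\bibitem{schach} W. Schachermayer, \emph{Norm attaining operators and renormings of Banach spaces}, Israel J. Math. \textbf{44} (1983), 201--212.

\bibitem{schlumprecht} Th. Schlumprecht, \emph{An arbitrarily distortable Banach space}, Israel J. Math. \textbf{76} (1991), 81--95.

\end{thebibliography}

\end{document}
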